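\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\CA{\mathcal A}
\newcommand\CH{\mathcal H}
\newcommand\CO{\mathcal O}
\newcommand\CQ{\mathcal Q}
\newcommand\fS{\mathfrak S}
\newcommand\fd{\mathfrak d}
\newcommand\one{\mathbf 1}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\supp{\operatorname{supp}}
\newcommand\tp{\operatorname{top}}
\newcommand\im{\operatorname{im}}
\newcommand\Red{\operatorname{Red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

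\begin{document}

\title[Induced representations beyond the supercuspidal case]{On the structure of induced representations of classical $p$-adic groups beyond the supercuspidal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible smooth complex representation of a $p$-adic general linear group and let $\tau$ be an arbitrary irreducible representation of a classical $p$-adic group. Suppose that $\rho\rtimes\tau$ is irreducible for every $\rho$ in the supercuspidal support of $\pi$. We prove that the lattice of subrepresentations of $\pi\rtimes\tau$, its Jordan--H\"older multiplicities and its endomorphism algebra are then independent of $\tau$. For supercuspidal $\tau$, the statement about the lattice is the theorem of D.~Ciubotaru and V.~Heiermann that settled a conjecture of E.~Lapid and M.~Tadi\'c.

We also allow $\rho\rtimes\tau$ to reduce, to first order, at the reducibility points of a supercuspidal representation $\sigma$. In that case $\pi\rtimes\tau$ is the image of $\pi\rtimes\sigma$ under an exact functor that is surjective on subrepresentations, and its length is bounded on both sides independently of $\tau$. The proofs use a bimodule between affine Hecke algebras of different ranks and parameters.
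\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field. By a classical group we mean the group of rational points of a symplectic, special odd orthogonal, full even orthogonal or unitary group over $F$. We fix a field $E$, equal to $F$ or to a separable quadratic extension of $F$. In the first case we consider only symplectic and orthogonal groups, and in the second only unitary groups that split over $E$. Representations are smooth and complex. If $\pi$ is a representation of $GL_k(E)$ and $\tau$ one of a classical group, $\pi\rtimes\tau$ is the normalized parabolic induction of $\pi\otimes\tau$ to the larger classical group in the same Witt tower. The contragredient of $\pi$, composed with Galois conjugation when $E\ne F$, is written $\tilde\pi$.

For irreducible $\pi$, let $\supp(\pi)$ be the set of factors of its supercuspidal support. For irreducible $\tau$, let $S_\tau$ be the set of irreducible supercuspidal representations $\rho$ of general linear groups over $E$ for which $\rho\rtimes\tau$ is reducible. We call $\tau$ \emph{separated} from $\pi$ if $\supp(\pi)\cap S_\tau=\emptyset$.

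For supercuspidal $\sigma$, Lapid and Tadi\'c \cite{LT} proved that $\pi\rtimes\sigma$ is reducible unless $\sigma$ is separated from $\pi$. They conjectured that in the separated case its reducibility depends only on $\pi$. Ciubotaru and Heiermann \cite[Theorem 5.4]{CH} proved this, for the whole lattice of subrepresentations, by means of Kato's exotic geometry. The problem of going beyond supercuspidal $\sigma$ is raised in the introduction of \cite{LT}. There are now criteria for membership in $S_\tau$ for general $\tau$ (see \cite{J2,AM}), but we know of no earlier extension of the independence theorem to that setting.

Our main result (Theorem \ref{t:main}) removes the supercuspidality hypothesis: \emph{if $\tau_1$ and $\tau_2$ are any two irreducible representations of classical groups separated from $\pi$, then $\pi\rtimes\tau_1$ and $\pi\rtimes\tau_2$ correspond under an equivalence of the abelian categories that they generate}. In particular they have the same lattice of subrepresentations. The supercuspidal support of $\tau_i$ may contain that of $\pi$ (Example \ref{x:trivial}), so Jantzen's decomposition along cuspidal lines \cite{J1} does not reduce the statement to \cite{CH}. As an application, the irreducibility criterion of \cite{LT} for ladder representations holds for every separated $\tau$ (Corollary \ref{c:ladder}).

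Secondly, we weaken the separation hypothesis (Theorem \ref{t:second}). Suppose that each $\rho\in\supp(\pi)\cap S_\tau$ lies in $S_\sigma$ for a given supercuspidal $\sigma$, and that the product of the two normalized intertwining operators attached to $\rho\rtimes\tau$ vanishes to order at most one. Then the lattice of $\pi\rtimes\tau$ is a quotient of that of $\pi\rtimes\sigma$, and the lengths satisfy $\ell(\pi\rtimes\tau')\le\ell(\pi\rtimes\tau)\le\ell(\pi\rtimes\sigma)$ for every irreducible $\tau'$ separated from $\pi$.

As in \cite{CH}, we pass to affine Hecke algebras (section \ref{s:Bernstein}). The algebras to be compared now have different ranks, so a change of parameters is not enough. In section \ref{s:induced} we let a Hecke algebra of type $B_n$ act on the right of the module induced from $n$ variable characters and $\tau$. This gives an exact functor. The main point is a polynomial identity, Proposition \ref{p:key}, which forces every submodule of a module in the image of the functor to be in the image too. In section \ref{s:elliptic} we use elliptic representation theory to show that, in the separated case, the functor kills no nonzero module. Neither the exotic geometry nor the main theorem of \cite{CH} is used.

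Several ideas come from elsewhere. Building a bimodule from normalized intertwiners, and deducing its flatness from finite global dimension, is the method of Kang, Kashiwara and Kim \cite{KKK} for quantum affine algebras. A type $B$ version for quantum symmetric pairs is due to Appel and Prze\'zdziecki \cite{AP}. A pair of maps whose composite is a polynomial, as in Proposition \ref{p:key}, also appears in the work of Kang and Kashiwara \cite{KK} on cyclotomic quotients. Finally, the closest analogues of our main theorem concern general linear groups. There, under a hypothesis on segments which is weaker than the analogue of separation, Lapid and M\'inguez \cite[Proposition 6.1]{LM} showed that the product with a fixed irreducible representation preserves irreducibility, and Chan \cite[Theorem 1.2]{Ch} showed that it is fully faithful.

\section{Affine Hecke algebras and Bernstein components}\label{s:Bernstein}

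\subsection{} For a module or representation $V$ of finite length $\ell(V)$, let $\langle V\rangle$ be the full subcategory of subquotients of finite direct sums of copies of $V$. If $V$ is a finite dimensional module over an algebra, $\langle V\rangle$ is the category of finite dimensional modules over the image $A_V$ of that algebra in $\End_\bC(V)$.

\begin{definition}\label{d:dom}
We write $V\succeq V'$ if there is an exact $\bC$-linear functor $\Phi:\langle V\rangle\to\langle V'\rangle$ with $\Phi(V)\cong V'$ such that, for every $X$, each subobject of $\Phi(X)$ equals $\Phi(X')$ for some subobject $X'$ of $X$. We write $V\approx V'$ if $\Phi$ can be taken to be an equivalence.
\end{definition}

Both relations are transitive. If $V\approx V'$, then $V$ and $V'$ have isomorphic lattices of subobjects, isomorphic endomorphism algebras and the same Jordan--H\"older multiplicities.

\begin{lemma}\label{l:formal}
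\begin{enumerate}
\item[(i)] If $V\succeq V'$, then $\ell(V)\ge\ell(V')$. If the lengths are equal, then $V\approx V'$.
\item[(ii)] Both relations are preserved by external tensor products of finite dimensional modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functor $\Phi$ sends a simple object to a simple object or to zero. This gives the inequality, and in case of equality $\Phi$ is faithful. The graph of a morphism $\Phi(X_1)\to\Phi(X_2)$ is $\Phi(Z)$ for some $Z\subset X_1\oplus X_2$. The projection $Z\to X_1$ becomes an isomorphism under $\Phi$, so it is one, and $\Phi$ is full. Every subquotient of $\Phi(V^{\oplus k})$ lies in the essential image.

(ii) By transitivity and (i), it suffices to show that $V\succeq V'$ implies $V\otimes Z\succeq V'\otimes Z$. An object $X$ of $\langle V\otimes Z\rangle$ is an $A_V$-module with a commuting action of $A_Z$. So $\Phi$ extends to an exact functor taking $V\otimes Z$ to $V'\otimes Z$. Given a subobject $U$ of $\Phi(X)$, choose a minimal $A_V$-submodule $X'$ of $X$ with $\Phi(X')=U$. For $h\in A_Z$, exactness gives $\Phi(X'\cap h^{-1}X')=U\cap h^{-1}U=U$. By minimality $hX'\subset X'$.
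\end{proof}

\subsection{} Fix real numbers $q>1$ and $a,b>0$. Let $\CA_N=\bC[\theta_1^{\pm1},\dots,\theta_N^{\pm1}]$, with fraction field $K_N$. The Weyl group $W_N$ of type $B_N$ acts on $K_N$: the simple reflection $s_i$, $i<N$, exchanges $\theta_i$ and $\theta_{i+1}$, and $s_N$ inverts $\theta_N$. Put
\[
c(\xi)=\frac{q\xi-1}{\xi-1},\qquad \gamma_{a,b}(\xi)=\frac{(a\xi-1)(b\xi+1)}{\xi^2-1},
\]
and define elements of $\CQ_N=K_N\rtimes W_N$ by
\begin{equation}\label{e:T}
T_i=(s_i+1)\,c(\theta_i/\theta_{i+1})-1\quad(i<N),\qquad T_N=(s_N+1)\,\gamma_{a,b}(\theta_N)-1 .
\end{equation}
By \cite[\S5]{Lu}, the subalgebra $\CH_N(a,b)$ generated by $\CA_N$ and the $T_i$ is the affine Hecke algebra for the root datum of $SO(2N+1)$, with labels $q$, $ab$, $a/b$ on the affine diagram. (In \cite{CH}, $a=q^{m_+}$ and $b=q^{m_-}$.) It has the basis $(T_v)_{v\in W_N}$ over $\CA_N$, its center is $\CA_N^{W_N}$, and
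\begin{equation}\label{e:cross}
\theta_iT_i-T_i\theta_{i+1}=(q-1)\theta_i\quad(i<N),\qquad \theta_NT_N-T_N\theta_N^{-1}=(ab-1)\theta_N+a-b .
\end{equation}
It contains the intertwining elements
\begin{equation}\label{e:R}
R_i=s_i\,(q\theta_i/\theta_{i+1}-1)\quad(i<N),\qquad R_N=s_N\,(a\theta_N-1)(b\theta_N+1).
\end{equation}
Omitting $T_N$ gives the affine Hecke algebra $\CH^A_N$ of $GL(N)$, with Weyl group $\fS_N$.

Modules are left modules unless stated otherwise. We write $\times$ and $\rtimes$ for induction from $\CH^A_n\otimes\CH^A_m$ to $\CH^A_{n+m}$ and from $\CH^A_n\otimes\CH_m(a,b)$ to $\CH_{n+m}(a,b)$. The simple module of $\CH_0(a,b)=\bC$ is $\one_{a,b}$, and $[t]$ is the character $\theta_1\mapsto t$ of $\CH^A_1$. The \emph{support} of a finite dimensional module is the set of all eigenvalues of all the $\theta_i$ on it. By \cite[\S3.2]{CH}, the module $[t]\rtimes\one_{a,b}$ is reducible exactly for $t$ in
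\[
\Red(a,b)=\{a^{\pm1},-b^{\pm1}\}.
\]

\subsection{} Consider the unordered pairs $\{\CO,\tilde\CO\}$, where $\CO$ is the inertial orbit of an irreducible supercuspidal representation of a general linear group over $E$. For each pair choose the member $\CO$ and a base point in it, fixed by $\rho\mapsto\tilde\rho$ if $\CO=\tilde\CO$. The orbit determines a number $q>1$, and the base point gives a coordinate $t:\CO\to\bC^\times$.

The next statement is Heiermann's description of the Bernstein components (\cite{H1} and \cite[Appendices A and C]{H2}), together with its compatibility with parabolic induction \cite[\S5]{Ro}. See also \cite[Theorem 2.5, Remark 2.6, \S4.2 and the proof of Proposition 5.3]{CH}.

\begin{theorem}\label{t:dict}
Let $\pi$ be an irreducible representation of $GL_k(E)$ and $\tau$ an irreducible representation of a classical group. The Bernstein component of $\pi\rtimes\tau$ is equivalent to the category of modules over a tensor product of algebras indexed by the pairs $\{\CO,\tilde\CO\}$, almost all equal to $\bC$. Under this equivalence, $\pi\rtimes\tau$ becomes the tensor product of the following modules.
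\begin{enumerate}
\item[(a)] If $\CO=\tilde\CO$, the module $V\rtimes Y$. Here $Y$ is a simple $\CH_m(a,b)$-module, and $V$ is a simple $\CH^A_n$-module with support $t(\supp(\pi)\cap\CO)$.
\item[(b)] If $\CO\ne\tilde\CO$, the module $V'\times Y\times V''$. Here the three factors are simple modules of type $A$, and $V'$, $V''$ have supports $t(\supp(\pi)\cap\CO)$ and $t(\supp(\tilde\pi)\cap\CO)$.
\end{enumerate}
The modules $V,V',V''$ depend only on $\pi$, while $a,b,Y$ depend only on $\tau$. If $\tau$ is supercuspidal, every $Y$ has rank $0$. The compatibility with induction is functorial on each Bernstein component of $GL_k(E)$, so it also applies to families of unramified twists.
\end{theorem}

\begin{remark}
The cited papers use right modules; we convert by the anti-involution fixing all $T_i$ and $\theta_i$. Their extended algebra of type $D$ is $\CH_N(1,1)$. Passing to the other self-dual base point replaces $\theta_i$ by $-\theta_i$ and exchanges $a$ and $b$. As we impose no inequality between $a$ and $b$, the base point can be chosen independently of $\tau$. In (b), the order of the factors is that of the positive roots: the $\CO$-factors of $\pi$ come first, then those of $\tau$, then the duals of the $\tilde\CO$-factors of $\pi$.
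\end{remark}

\section{Submodules of induced modules for classical affine Hecke algebras}\label{s:induced}

Throughout this section $n\ge1$, $m\ge0$, $N=n+m$, $\CH=\CH_N(a,b)$ and $\gamma=\gamma_{a,b}$. We regard $\CH_m=\CH_m(a,b)$ as a subalgebra of $\CH$ in the last $m$ variables, and $\CQ_n$ as a subalgebra of $\CQ_N$ in the first $n$ variables. These two subalgebras commute. The element of $W_n$ inverting $\theta_i$ is denoted $r_i$.

We fix a simple $\CH_m$-module $Y$ and a weight $(\lambda_1,\dots,\lambda_m)$ of $Y$. Let $\mu$ be the minimal polynomial of $\theta_{n+1}$ on $Y$, with $\mu=1$ if $m=0$.

We also fix a finite set $\Lambda=\Lambda^{-1}\subset\bC^\times$. Let $O_n\subset K_n$ be the ring of functions regular at all points of $\Lambda^n$. For a second pair of parameters $a_0,b_0>0$, put
\[
\gamma_0=\gamma_{a_0,b_0},\qquad \CH^0=\CH_n(a_0,b_0)\,O_n,\qquad \CH^A=\CH^A_n\,O_n .
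\]
The generators of $\CH^0$ are written $T_i^0$. The algebras $\CH^0$ and $\CH^A$ are central localizations of $\CH_n(a_0,b_0)$ and $\CH_n^A$. Their finite dimensional modules are those of the original algebras with support in $\Lambda$. The order of vanishing at $t$ is denoted $v_t$.

\subsection{The top coefficient}
Let $W_J=\fS_n\times W_m$, $\CH_J=\CH_n^A\otimes\CH_m$ and $\CQ_J=K_N\rtimes W_J$. Let $W^J$ be the set of minimal length representatives of $W_N/W_J$. Its longest element $w$ lies in $W_n$ and sends $\theta_i$ to $\theta_{n+1-i}^{-1}$ for $i\le n$. The involution $h^\dagger=whw$ of $\CQ_J$ preserves $\CH_J$ and $\CH^A$. We use $\dagger$ also for the twist of a module.

The $T_x$, $x\in W^J$, form a basis of $\CH$ as a right $\CH_J$-module, and of $\CQ_N$ as a right $\CQ_J$-module. Define $\tp(\sum_xT_xh_x)=h_w$. The same formula defines $\tp:\CH\otimes_{\CH_J}Z\to Z$ for any $\CH_J$-module $Z$. By (\ref{e:T}), each $T_x$ is a $K_N$-combination of elements $v\le x$, and the leading term of $T_w$ is $wc_w$, where
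\[
c_w=\prod_{i\le n}\gamma(\theta_i)\prod_{i<j\le n}c(\theta_i\theta_j)\prod_{i\le n<j}c(\theta_i/\theta_j)\,c(\theta_i\theta_j)
\]
is central in $\CQ_J$. It follows that
\begin{equation}\label{e:top}
\tp(w)=c_w^{-1},\qquad \tp(v)=0\quad(v\in W_N\setminus wW_J),\qquad \tp(hh')=h^\dagger\tp(h')\quad(h\in\CQ_J).
\end{equation}
The following lemma is the well-known comparison of induction and coinduction.

\begin{lemma}\label{l:frob}
\begin{enumerate}
\item[(i)] The $T_{wx^{-1}}$, $x\in W^J$, form a basis of $\CH$ as a left $\CH_J$-module. The matrix $\big(\tp(T_{wx^{-1}}T_{x'})\big)_{x,x'\in W^J}$ has entries in $\bC$ and is unitriangular.
\item[(ii)] The kernel of $\tp:\CH\otimes_{\CH_J}Z\to Z$ contains no nonzero $\CH$-submodule.
\item[(iii)] Every $\CH$-module $X$ embeds in $\CH\otimes_{\CH_J}X^\dagger$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $wx^{-1}$ are the minimal representatives of $W_J\backslash W_N$, and have length $l(w)-l(x)$. If $l(x')\le l(x)$, the product $T_{wx^{-1}}T_{x'}$ involves only $T_v$ with $l(v)\le l(w)$. It involves $T_w$ only if $x'=x$, and then it equals $T_w$. This proves (i). By (i) and (\ref{e:top}), the map $u\mapsto(h\mapsto\tp(hu))$ is an isomorphism from $\CH\otimes_{\CH_J}Z$ to $\Hom_{\CH_J}(\CH,Z^\dagger)$. This gives (ii), and also (iii), because $X$ embeds in $\Hom_{\CH_J}(\CH,X)$.
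\end{proof}

All this applies to $\CH_n(a_0,b_0)$, with $m=0$. In that case we write $\tp^0:\CQ_n\to K_n\rtimes\fS_n$ for the top coefficient.

\subsection{The generic induced module}
Put
\[
B=(\CH\otimes_{\CH_m}Y)\otimes_{\CA_n}O_n\ \subset\ B_K=(\CH\otimes_{\CH_m}Y)\otimes_{\CA_n}K_n .
\]
We identify $y\in Y$ with $1\otimes y\otimes1$, and write $z_i$ for $\theta_i$ when it acts on the right, as a scalar. Thus $B_K$ is the module $[z_1]\times\dots\times[z_n]\rtimes Y$ over the field $K_n$. Also $B=\bigoplus_{x\in W^J}T_x\otimes(\CH^A\otimes Y)$ is a free right $\CH^A$-module.

We first let $\CQ_n$ act on the right of $B_K$. Let $\Sigma$ be the set of elements of $\CA_n\otimes Z(\CH_m)$ whose image in $\CA_n$, under the central character of $Y$, is nonzero. Then $B_K=\CH\Sigma^{-1}\otimes_{\CH_m}Y$, where $\CH\Sigma^{-1}\subset\CQ_N$. By (\ref{e:R}), $s_i\in\CH\Sigma^{-1}$ for $i<n$. The same holds for $r_n$, since
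\[
R_n\cdots R_{N-1}R_NR_{N-1}\cdots R_n=r_n\,(a\theta_n-1)(b\theta_n+1)\prod_{j>n}(q\theta_n/\theta_j-1)(q\theta_n\theta_j-1).
\]
As $W_n$ normalizes $\Sigma$, the space $\CH\Sigma^{-1}$ is stable under right multiplication by $\CQ_n$. Since $\CQ_n$ commutes with $\CH_m$, we obtain a right action $u*h$ of $\CQ_n$ on $B_K$, commuting with $\CH$.

This action can be renormalized. Let $\kappa\in\bC(\xi)$ satisfy $\kappa(\xi)\kappa(\xi^{-1})=1$. There is an automorphism $\varphi_\kappa$ of $\CQ_n$ that fixes $K_n\rtimes\fS_n$ and sends $r_i$ to $r_i\kappa(\theta_i)$. We put
\[
u\cdot h=u*\varphi_\kappa(h),\qquad \iota:Y\otimes\CQ_n\to B_K,\quad y\otimes h\mapsto y\cdot h .
\]
The map $\iota$ is linear for $\CA_n\otimes\CH_m$ on the left and for $\CQ_n$ on the right. The function $\kappa$ will be chosen in Lemma \ref{l:rank-one}.

\begin{lemma}\label{l:generic}
The map $\iota$ is injective, and $B_K=\im\iota\oplus B'$ for a subspace $B'$ that is killed by $\tp$ and by left multiplication by $\mu(\theta_1)\cdots\mu(\theta_n)$.
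\end{lemma}

\begin{proof}
By the usual filtration along the Bruhat order, the weights of $B_K$, counted with multiplicity, are the shuffles of the tuples $v(z_1,\dots,z_n)$, $v\in W_n$, with the weights of $Y$. Call an entry of a weight constant if it lies in $\bC$. Let $B''$ be the sum of the generalized weight spaces whose first $n$ entries are nonconstant, and $B'$ the sum of the others. Then $\dim_{K_n}B''=|W_n|\dim Y$. The spaces $Y\cdot vK_n$, $v\in W_n$, have dimension $\dim Y$, and $(\theta_1,\dots,\theta_n)$ acts on them by pairwise distinct tuples of nonconstant scalars. Hence $\iota$ is injective with image $B''$.

The map $\tp:B_K\to(K_n\rtimes\fS_n)\otimes Y$ is $K_n$-linear and carries the left action of $\theta_i$ to that of $\theta_i^\dagger$. For $i\le n$, all eigenvalues of $\theta_i^\dagger$ on the target are nonconstant. Therefore $\tp(B')=0$.

Consider a generalized weight space in $B'$, and let $j\le n$ be the position of its first constant entry. If a weight has a constant entry in position $i$ and a nonconstant one in position $i+1$, then $R_i^2=(q\theta_{i+1}/\theta_i-1)(q\theta_i/\theta_{i+1}-1)$ is invertible on its generalized weight space. So we may move the nonconstant entries to the front, keeping the order of the constant ones. This gives an injection $\Psi$ of our weight space into $B''$ with $\Psi\theta_j=\theta_{n+1}\Psi$. Now $\mu(\theta_{n+1})$ kills $B''=Y\cdot\CQ_n$, so $\mu(\theta_j)$ kills our weight space.
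\end{proof}

Define $g\in\bC(\xi)^\times$ by
\[
g(\xi^{-1})=\frac{\kappa(\xi)\,\gamma_0(\xi)}{\gamma(\xi)\prod_{j=1}^m c(\xi/\lambda_j)\,c(\xi\lambda_j)} .
\]
It does not depend on $n$. For $y\in Y$ and $h\in\CQ_n$ we have
\begin{equation}\label{e:compare}
\tp(y\cdot h)=\tp^0\big(g(\theta_1)\cdots g(\theta_n)\,h\big)\otimes y .
\end{equation}
Indeed, both sides are right $K_n\rtimes\fS_n$-linear in $h$. By (\ref{e:top}), both vanish for $h\in W_n\setminus w\fS_n$. For $h=w$ both equal $\bar c_w^{\,-1}\prod_i\kappa(\theta_i)\otimes y$, where $\bar c_w$ is $c_w$ evaluated at the central character of $Y$.

\subsection{Rank one}
In this subsection $n=1$. We write $z=z_1$, $r=r_1$ and $T^0=(r+1)\gamma_0(\theta_1)-1$. For $t\in\bC^\times$, let
\[
L_t=(\CH\otimes_{\CH_m}Y)\otimes_{\CA_1}\bC[z]_{(z-t)} .
\]
This is an $\CH$-stable lattice in $B_K$ with $L_t/L_t(z-t)=[t]\rtimes Y$, and $B=\bigcap_{t\in\Lambda}L_t$. The space $L_{t^{-1}}*r$ is another $\CH$-stable lattice over $\bC[z]_{(z-t)}$. Let $k_t$ be the least integer such that
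\begin{equation}\label{e:kt}
(L_{t^{-1}}*r)(z-t)^{k_t}\subset L_t ,
\end{equation}
and put $\fd_Y(t)=k_t+k_{t^{-1}}$. Since $r^2=1$, we have $\fd_Y(t)\ge0$.

\begin{definition}\label{d:adapted}
The pair $(a_0,b_0)$ is \emph{adapted} to $(Y,\Lambda)$ if, for every $t\in\Lambda$, either $[t]\rtimes Y$ is simple, or $t\in\Red(a_0,b_0)$ and $\fd_Y(t)\le1$.
\end{definition}

\begin{lemma}\label{l:rank-one}
\begin{enumerate}
\item[(i)] If $[t]\rtimes Y$ is simple, then so is $[t^{-1}]\rtimes Y$, and $\fd_Y(t)=0$.
\item[(ii)] If $m=0$, then $\fd_Y(t)\le1$ for all $t$.
\item[(iii)] If $(a_0,b_0)$ is adapted to $(Y,\Lambda)$, then $\kappa$ can be chosen so that $B\cdot T^0\subset B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The left side of (\ref{e:kt}) has nonzero image in $[t]\rtimes Y$, so it maps onto this module. By Nakayama's lemma (\ref{e:kt}) is an equality. Hence $[t^{-1}]\rtimes Y\cong[t]\rtimes Y$, and applying $r$ gives $k_{t^{-1}}=-k_t$.

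(ii) Here $r=(T_1+1)\gamma(\theta_1)^{-1}-1$, so $k_t\le\max(0,v_t(\gamma))$. The zeros of $\gamma$ are simple, differ from $\pm1$, and include no pair $t,t^{-1}$.

(iii) For $t\in\Lambda\setminus\{\pm1\}$ put $e_t=v_t(\gamma_0)\ge0$. If $t\in\Red(a_0,b_0)$, then $e_t+e_{t^{-1}}=1$. So the hypothesis and (i) give $k_t+k_{t^{-1}}\le e_t+e_{t^{-1}}$. We can therefore choose integers $j_t=-j_{t^{-1}}$ with $j_t+e_t\ge k_t$. Take $\kappa$ of the form $p(\xi)/p(\xi^{-1})$, with $p$ rational, such that $v_t(\kappa)=j_t$. Then $B\cdot T^0\subset L_t$ for these $t$.

Now let $t\in\Lambda\cap\{\pm1\}$. Then $0\le2k_t\le1$ and $v_t(\kappa)=0$, so $L_t\cdot r=L_t$. If $t\in\Red(a_0,b_0)$, then $\gamma_0$ is regular at $t$, and $L_t\cdot T^0\subset L_t$. Otherwise $[t]\rtimes Y$ is simple, and $r$ induces on it an automorphism of square $1$, hence a sign. Multiplying $\kappa$ by one of $\pm1,\pm\xi$, we can make this sign $-1$ at each such $t$ without changing the $j_t$. Then $L_t\cdot(r+1)\subset L_t(z-t)$. As $\gamma_0$ has a simple pole at $t$, again $L_t\cdot T^0\subset L_t$.
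\end{proof}

For the rest of the section we assume that $(a_0,b_0)$ is adapted to $(Y,\Lambda)$, and we fix $\kappa$ as in (iii).

\begin{lemma}\label{l:divide}
For every $t\in\Lambda$ one has $v_t(g)\ge v_t(\mu)$.
\end{lemma}

\begin{proof}
Let $y\in Y$ and $u=(y\cdot r)\gamma_0(z)$, so that $\theta_1u=uz^{-1}$. Write $u=\sum_{x\in W^J}T_x\otimes u_x$ with $u_x\in Y\otimes\bC(z)$. Since
\[
u+y(\gamma_0(z)-1)=y\cdot T^0\in B,
\]
the coefficients $u_x$ with $x\ne1$ are regular on $\Lambda$. By (\ref{e:compare}), $u_w=g(z^{-1})y$. Thus $g$ is regular on $\Lambda$, which settles the case $m=0$.

Let $m\ge1$. The elements $x\in W^J$ are determined by $x(\theta_1)$, and their lengths are $0,1,\dots,2m+1$. The two longest are $w$ and $w'=s_1w\ne1$, with $w(\theta_1)=\theta_1^{-1}$ and $w'(\theta_1)=\theta_2^{-1}$. We compute the coefficient of $T_{w'}$ in $\theta_1u$. The terms with $l(x)<2m$ do not contribute. Modulo $\sum_{v<w'}T_v\CA_N$ we have
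\[
\theta_1T_{w'}\equiv T_{w'}\theta_2,\qquad \theta_2T_{w'}\equiv T_{w'}\theta_1^{-1}.
\]
By (\ref{e:cross}), $\theta_1T_w=T_1\theta_2T_{w'}+(q-1)\theta_1T_{w'}$. If $v<w'$, neither $v$ nor $s_1v$ sends $\theta_1$ into $\{\theta_1^{-1},\theta_2^{-1}\}$, so $T_1\theta_2T_{w'}$ has no $T_{w'}$-component. The equation $\theta_1u=uz^{-1}$ therefore gives
\[
(q-1)\theta_2u_w+\theta_2u_{w'}=z^{-1}u_{w'},
\qquad\text{that is,}\qquad
u_{w'}=(q-1)\,g(z^{-1})\,(z^{-1}-\theta_2)^{-1}\theta_2\,y .
\]
As $y$ is arbitrary and $\Lambda=\Lambda^{-1}$, the $\End(Y)$-valued function $g(\xi)(\xi-\theta_2)^{-1}$ is regular on $\Lambda$. The resolvent $(\xi-\theta_2)^{-1}$ has a pole of order exactly $v_t(\mu)$ at $t$.
\end{proof}

\subsection{The bimodule}
We return to arbitrary $n$, with the same $\kappa$.

\begin{lemma}\label{l:bimodule}
The subspace $B\subset B_K$ is an $(\CH,\CH^0)$-bimodule.
\end{lemma}

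\begin{proof}
Only stability under $T_n^0$ has to be checked. We have $B=\CH\,Y\,O_n$ and $O_nT_n^0\subset T_n^0O_n+O_n$, so it suffices that $Y\cdot T_n^0\subset B$. This is Lemma \ref{l:rank-one}(iii) for the subalgebra $\CH_{1+m}(a,b)$ of $\CH$ in the variables $\theta_n,\dots,\theta_N$.
\end{proof}

By Lemma \ref{l:divide},
\[
f(\xi)=\mu(\xi)\prod_{t\in\Lambda}(\xi-t)^{v_t(g)-v_t(\mu)}
\]
is a polynomial divisible by $\mu$, and $f/g$ has no zero or pole on $\Lambda$. Put
\[
\mathbf f=\prod_{i\le n}f(\theta_i)\in\CH,\qquad \varepsilon=\prod_{i\le n}(f/g)(\theta_i^{-1})\in O_n^\times .
\]
From now on we suppress the identity of $Y$ and the order of tensor factors in the notation $\tp^0$.

\begin{proposition}\label{p:key}
There is a map $P:B\to Y\otimes\CH^0$, linear for $\CA_n\otimes\CH_m$ on the left and for $\CH^0$ on the right, such that for all $u\in B$
\begin{equation}\label{e:key}
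\iota(P(u))=\mathbf f\,u,\qquad \tp^0(P(u))=\varepsilon\tp(u).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{l:generic}, $\mathbf f$ kills $B'$, and it preserves $\im\iota$. So the first equation defines a map $P:B_K\to Y\otimes\CQ_n$, with the required linearity. The second equation holds on $B'$, where both sides vanish. On $\im\iota$ we have $P(y\cdot h)=y\otimes\mathbf fh$, and the equation follows from (\ref{e:top}) and (\ref{e:compare}).

It remains to see that $P(B)\subset Y\otimes\CH^0$. For $u\in B$ write $P(u)=\sum_xh_xT^0_{wx^{-1}}$ with $h_x\in Y\otimes(K_n\rtimes\fS_n)$, where $x$ runs over the minimal representatives of $W_n/\fS_n$. For each such representative $x'$, Lemma \ref{l:bimodule} gives
\[
\sum_xh_x^\dagger\,\tp^0(T^0_{wx^{-1}}T^0_{x'})=\tp^0\big(P(u\cdot T^0_{x'})\big)=\varepsilon\tp(u\cdot T^0_{x'})\in Y\otimes\CH^A .
\]
By Lemma \ref{l:frob}(i), all $h_x$ lie in $Y\otimes\CH^A$.
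\end{proof}

\subsection{Induced modules: submodules}
For a finite dimensional $\CH^0$-module $X$, define the finite dimensional $\CH$-module $\Phi(X)=B\otimes_{\CH^0}X$. If $V$ is a finite dimensional $\CH^A$-module, then
\begin{equation}\label{e:ind}
\Phi(V\rtimes\one_{a_0,b_0})=B\otimes_{\CH^A}V=V\rtimes Y .
\end{equation}
We shall use the theorem of Opdam and Solleveld \cite[Chapter 2]{OS} that an affine Hecke algebra with positive labels has finite global dimension.

\begin{theorem}\label{t:functor}
Suppose that $(a_0,b_0)$ is adapted to $(Y,\Lambda)$. Then $\Phi$ is exact, and every submodule of $\Phi(X)$ equals $\Phi(X')$ for a submodule $X'$ of $X$. In particular
\[
V\rtimes\one_{a_0,b_0}\succeq V\rtimes Y
\]
for every finite dimensional $\CH^A_n$-module $V$ with support in $\Lambda$.
\end{theorem}

\begin{proof}
Both $B$ and $\CH^0$ are free right $\CH^A$-modules, so for $i>0$
\[
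\operatorname{Tor}_i^{\CH^0}(B,V\rtimes\one_{a_0,b_0})=\operatorname{Tor}_i^{\CH^A}(B,V)=0 .
\]
By Lemma \ref{l:frob}(iii), each $X$ embeds in a module $V\rtimes\one_{a_0,b_0}$ with $V$ finite dimensional over $\CH^A$. If $\bar X$ is the quotient, then $\operatorname{Tor}_i(B,X)\cong\operatorname{Tor}_{i+1}(B,\bar X)$ for $i\ge1$. We iterate this. Since finite global dimension passes to the central localization $\CH^0$, we get $\operatorname{Tor}_1(B,X)=0$. So $\Phi$ is exact.

Tensoring $\iota$ and $P$ with $X$ gives natural $\CA_n\otimes\CH_m$-linear maps
\[
\iota_X:Y\otimes X\to\Phi(X),\qquad P_X:\Phi(X)\to Y\otimes X,\qquad \iota_XP_X=\mathbf f .
\]
We claim that $\ker P_X$ contains no nonzero $\CH$-submodule. For $X=V\rtimes\one_{a_0,b_0}$, the second equation of (\ref{e:key}) shows that $\ker P_X$ lies in the kernel of $\tp:V\rtimes Y\to V\otimes Y$, and Lemma \ref{l:frob}(ii) applies. A general $X$ embeds in such a module, and the claim follows by exactness and naturality.

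Now let $U\subset\Phi(X)$ be an $\CH$-submodule. As $Y$ is simple, $P_X(U)=Y\otimes X_1$ for an $\CA_n$-stable subspace $X_1$ of $X$. Being finite dimensional, $X_1$ is $O_n$-stable. Put $X'=\CH^0X_1$. Since $B=\CH\,Y\,O_n$, the module $\Phi(X')$ is generated by
\[
\iota_X(Y\otimes X_1)=\iota_XP_X(U)=\mathbf f\,U\subset U .
\]
Thus $\Phi(X')\subset U$. On the other hand, the image of $U$ in $\Phi(X/X')$ is a submodule killed by $P_{X/X'}$, so it is zero by the claim. Hence $U=\Phi(X')$.
\end{proof}

\section{Elliptic representations and separated supports}\label{s:elliptic}

The functor $\Phi$ may kill simple modules. We now bound the loss, and show that there is none in the separated case. Keep $n$ and $\Lambda$, and choose
\begin{equation}\label{e:large}
a_1,b_1>q^n\quad\text{with}\quad\Red(a_1,b_1)\cap\Lambda=\emptyset .
\end{equation}
Put $\gamma_1=\gamma_{a_1,b_1}$ and $\CH^1=\CH_n(a_1,b_1)\,O_n$, with generators $T_i^1$.

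\subsection{The Grothendieck group}
The \emph{elliptic quotient} of an affine Hecke algebra with semisimple root datum is the complexified Grothendieck group of its finite dimensional modules, divided by the span of the modules induced from proper parabolic subalgebras. We need two facts about it, for positive labels.
\begin{enumerate}
\item[(E1)] Its dimension is at most the number of elliptic conjugacy classes in the extended affine Weyl group \cite[\S8]{CHe}. A class is elliptic if its linear part does not have the eigenvalue $1$.
\item[(E2)] The irreducible discrete series are linearly independent in it. Indeed, they are orthonormal for the Euler--Poincar\'e pairing, and properly induced modules lie in the radical of that pairing \cite[Chapter 3]{OS}.
\end{enumerate}

\begin{proposition}\label{p:span}
The complexified Grothendieck group of finite dimensional $\CH^1$-modules is spanned by the modules $V\rtimes\one_{a_1,b_1}$ with $V$ supported in $\Lambda$.
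\end{proposition}

\begin{proof}
An element $v\in W_n$ is elliptic if and only if all its cycles are negative. In that case $\bZ^n/(1-v)\bZ^n$ is a product of groups of order two, one for each cycle. So the elliptic classes of $\bZ^n\rtimes W_n$ are indexed by the bipartitions of $n$.

Consider the quotient of $\CH_n^A$ by the ideal generated by $(a_1\theta_n-1)(b_1\theta_n+1)$. It is an Ariki--Koike algebra of level two, and it is semisimple because $q>1$ and its two parameters have opposite signs. Its simple modules are indexed by the bipartitions of $n$. The eigenvalues of the $\theta_i$ on them have the form $a_1^{-1}q^j$ or $-b_1^{-1}q^j$ with $|j|<n$ (see \cite{AK}). By (\ref{e:cross}), these modules become $\CH_n(a_1,b_1)$-modules when $T_n$ acts by $-1$. By (\ref{e:large}) all the eigenvalues have absolute value less than $1$, so the modules are discrete series by Casselman's criterion \cite[Lemma 2.22]{Op}.

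By (E1) and (E2), they form a basis of the elliptic quotient. None of them is supported in $\Lambda$, since $\theta_n$ acts with eigenvalues in $\Red(a_1,b_1)$. The elliptic quotient is graded by central characters, so every module supported in $\Lambda$ vanishes in it. Such a module is therefore a linear combination of modules $V\rtimes X$, with $V$ and $X$ supported in $\Lambda$ and $X$ of rank less than $n$. We conclude by induction on $n$, as (\ref{e:large}) remains true in smaller rank.
\end{proof}

\subsection{Comparison of lengths}

\begin{proposition}\label{p:lower}
Let $Y$ be a simple $\CH_m(a,b)$-module, and suppose that some pair $(a_0,b_0)$ is adapted to $(Y,\Lambda)$. Then
\[
\ell(V\rtimes Y)\ge\ell(V\rtimes\one_{a_1,b_1})
\]
for every finite dimensional $\CH_n^A$-module $V$ with support in $\Lambda$.
\end{proposition}

\begin{proof}
The function $\gamma_0/\gamma_1$ is regular on $\Lambda$, and $T_n^0+1=(T_n^1+1)(\gamma_0/\gamma_1)(\theta_n)$. Hence $\CH^0\subset\CH^1$. Let $\Phi^1$ be restriction to $\CH^0$ followed by $\Phi$. This is an exact functor.

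We claim that the restriction of $V\rtimes\one_{a_1,b_1}$ has the same composition factors as $V\rtimes\one_{a_0,b_0}$. Let $V_z=V\otimes\bC[z]_{(z-1)}$, where each $\theta_i$ acts by $z\theta_i$ and the $T_i$ act as on $V$. This is an $\CH^A$-module. In the bases $T_x^0$ and $T_x^1$, the natural map
\[
\CH^0\otimes_{\CH^A}V_z\longrightarrow\CH^1\otimes_{\CH^A}V_z
\]
is block triangular. Its diagonal blocks are products of operators $(\gamma_0/\gamma_1)(\theta_i)$, whose eigenvalues $(\gamma_0/\gamma_1)(zt)$, $t\in\Lambda$, are nonzero in $\bC(z)$. So the source and target are two $\CH^0$-stable lattices in one vector space over $\bC(z)$. Their reductions at $z=1$ have the same composition factors, as claimed.

By (\ref{e:ind}), $\Phi^1(V\rtimes\one_{a_1,b_1})$ thus has the same composition factors as $V\rtimes Y$. In particular, the formula
\[
\dim\Phi^1(X)=\binom{n+m}{n}\dim Y\,\dim X
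\]
holds for all $X$ of the form $V\rtimes\one_{a_1,b_1}$. Both sides are additive, so by Proposition \ref{p:span} it holds for every finite dimensional $\CH^1$-module. Hence $\Phi^1$ kills no simple module, and the inequality follows.
\end{proof}

\begin{theorem}\label{t:hecke}
Let $Y$ be a simple $\CH_m(a,b)$-module such that $[t]\rtimes Y$ is simple for all $t\in\Lambda$. Then
\[
V\rtimes Y\approx V\rtimes\one_{a_1,b_1}
\]
for every finite dimensional $\CH_n^A$-module $V$ with support in $\Lambda$. The right side does not involve $m$, $a$, $b$ or $Y$.
\end{theorem}

\begin{proof}
The pair $(a_1,b_1)$ is adapted to $(Y,\Lambda)$. Combine Theorem \ref{t:functor}, Proposition \ref{p:lower} and Lemma \ref{l:formal}(i).
\end{proof}

\begin{remark}\label{r:known}
For $m=0$, Theorem \ref{t:hecke} comes down to the equality $\CH^0=\CH^1$ when $\Red(a_0,b_0)\cap\Lambda=\emptyset$. Away from $\pm1$ this is the observation of \cite[\S3.5]{CH}. That the localized algebra sees its parameters only through the reducibility points in $\Lambda$ is also visible in the quiver Hecke presentations of \cite{VV,PW}.
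\end{remark}

\subsection{Type $A$}
The factors of type (b) in Theorem \ref{t:dict} can be reduced to type $B$.

\begin{corollary}\label{c:typeA}
Let $V',V''$ be finite dimensional modules and $Y_1,Y_2$ simple modules, all of type $A$ and of arbitrary ranks. Suppose that $[t]\times Y_i$ is simple for $i=1,2$ and every $t$ in the support of $V'$ or $V''$. Then $V'\times Y_1\times V''\approx V'\times Y_2\times V''$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the union of the four supports. After multiplying all the $\theta_j$ by a suitable scalar, we may assume that $tt'\notin\{1,q^{\pm1}\}$ for all $t,t'\in\Gamma$. Write $\one=\one_{1,1}$.

Let $X$ be a finite dimensional $\CH_N(1,1)$-module supported in $\Gamma\sqcup\Gamma^{-1}$. It splits into $2^N$ summands, according to which entries of a weight lie in $\Gamma$. Let $X_\Gamma$ be the summand where all do; it is an $\CH_N^A$-module. Products of the elements (\ref{e:R}) map $X_\Gamma$ bijectively onto each of the other summands. So $X_\Gamma\rtimes\one\to X$ is onto, and it is bijective by dimension. Also $(Z\rtimes\one)_\Gamma=Z$ for $Z$ supported in $\Gamma$. Hence $Z\mapsto Z\rtimes\one$ is an equivalence onto the category of such $X$, and $Z\approx Z\rtimes\one$.

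The map $\tp$ identifies $(Z^\dagger\rtimes\one)_\Gamma$ with $Z$, so $Z^\dagger\rtimes\one\cong Z\rtimes\one$. Moreover $Y_i\times V''^\dagger\cong V''^\dagger\times Y_i$, because no ratio between the two supports lies in $\{1,q^{\pm1}\}$, which makes the usual intertwiner regular and invertible. Therefore
\[
V'\times Y_i\times V''\ \approx\ (V'\times Y_i\times V'')\rtimes\one\ \cong\ (V'\times V''^\dagger)\rtimes(Y_i\rtimes\one).
\]
The module $Y_i\rtimes\one$ is simple, and so is $[t]\rtimes(Y_i\rtimes\one)$ for $t$ in the support of $V'$ or $V''$. By Lemma \ref{l:rank-one}(i) the same holds for $t^{-1}$. Now apply Theorem \ref{t:hecke} with $V=V'\times V''^\dagger$.
\end{proof}

\section{Applications to classical $p$-adic groups}

We keep the notation of the introduction and the relations $\approx$ and $\succeq$ of Definition \ref{d:dom}. Classical groups occurring in one statement may have different types and ranks, but they share the field $E$. Put $\nu=|\det|_E$.

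\begin{theorem}\label{t:main}
Let $\pi$ be an irreducible representation of $GL_k(E)$. Let $\tau_1$ and $\tau_2$ be irreducible representations of classical groups such that $\rho\rtimes\tau_1$ and $\rho\rtimes\tau_2$ are irreducible for all $\rho\in\supp(\pi)$. Then
\[
\pi\rtimes\tau_1\approx\pi\rtimes\tau_2 .
\]
In particular, the two representations have isomorphic lattices of subrepresentations, isomorphic endomorphism algebras and the same Jordan--H\"older multiplicities, and one is irreducible if and only if the other is.
\end{theorem}

\begin{proof}
By Lemma \ref{l:formal}(ii), it suffices to compare the factors in Theorem \ref{t:dict} for each pair $\{\CO,\tilde\CO\}$. Let $Y_i$ be the simple module attached to $\tau_i$. If the pair does not meet $\supp(\pi)$, both factors are simple and there is nothing to prove.

Suppose $\CO=\tilde\CO$. Theorem \ref{t:dict}, applied to $\rho\rtimes\tau_i$, shows that $[t]\rtimes Y_i$ is simple for all $t$ in the support of $V$. By Lemma \ref{l:rank-one}(i) this remains true on the set $\Lambda$ formed by these $t$ and their inverses. Theorem \ref{t:hecke} gives $V\rtimes Y_1\approx V\rtimes\one_{a_1,b_1}\approx V\rtimes Y_2$.

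Suppose $\CO\ne\tilde\CO$. In the same way, $[t]\times Y_i$ is simple for $t$ in the support of $V'$, and $Y_i\times[t]$ is simple for $t$ in the support of $V''$. The two orders of a product have the same composition factors, so Corollary \ref{c:typeA} applies.
\end{proof}

To go beyond the separated case we need a measure of the reducibility of $\rho\rtimes\tau$.

\begin{definition}\label{d:order}
Let $\rho$ be irreducible supercuspidal and $\tau$ irreducible. The representation $\nu^s\rho\rtimes\tau$ is irreducible for generic $s$. So nonzero meromorphic families of intertwining operators
\[
A(s):\nu^s\rho\rtimes\tau\to\nu^{-s}\tilde\rho\rtimes\tau,\qquad A'(s):\nu^{-s}\tilde\rho\rtimes\tau\to\nu^s\rho\rtimes\tau
\]
are unique up to scalar functions. Normalize both to be holomorphic and nonzero at $s=0$. We let $\fd(\rho,\tau)$ be the order of vanishing of the scalar $A'(s)A(s)$ at $s=0$.
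\end{definition}

If $\rho\in\CO=\tilde\CO$, then
\begin{equation}\label{e:d}
\fd(\rho,\tau)=\fd_Y(t(\rho)).
\end{equation}
Indeed, put $t=t(\rho)$. The function $z=t(\nu^s\rho)$ is a local coordinate at $s=0$. Under Theorem \ref{t:dict}, the two families of representations correspond to the lattices $L_t$ and $L_{t^{-1}}$, tensored with the fixed simple modules of the other pairs. Up to units, $A$ and $A'$ correspond to $u\mapsto(u*r)(z-t^{-1})^{k_{t^{-1}}}$ and $u\mapsto(u*r)(z-t)^{k_t}$. Their composite vanishes to order $k_t+k_{t^{-1}}$.

\begin{theorem}\label{t:second}
Let $\pi$ be an irreducible representation of $GL_k(E)$. Let $\tau$ and $\sigma$ be irreducible representations of classical groups, with $\sigma$ supercuspidal. Suppose that every $\rho\in\supp(\pi)\cap S_\tau$ lies in $S_\sigma$ and satisfies $\fd(\rho,\tau)\le1$. Then $\pi\rtimes\sigma\succeq\pi\rtimes\tau$. For every irreducible $\tau'$ separated from $\pi$,
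\[
\ell(\pi\rtimes\tau')\le\ell(\pi\rtimes\tau)\le\ell(\pi\rtimes\sigma).
\]
The condition on $\fd$ always holds if $\tau$ is supercuspidal. If moreover $\supp(\pi)\cap S_\tau=\supp(\pi)\cap S_\sigma$ in that case, then $\pi\rtimes\sigma\approx\pi\rtimes\tau$.
\end{theorem}

\begin{proof}
Lengths multiply in external tensor products, so we may again treat each pair $\{\CO,\tilde\CO\}$ meeting $\supp(\pi)$ separately. If $\CO\ne\tilde\CO$, then $S_\sigma$ does not meet $\CO\cup\tilde\CO$. By Corollary \ref{c:typeA}, the factors attached to $\tau'$, $\tau$ and $\sigma$ are then all related by $\approx$.

If $\CO=\tilde\CO$, write these factors as $V\rtimes Y'$, $V\rtimes Y$ and $V\rtimes\one_{a_0,b_0}$, and take $\Lambda$ as in the previous proof. We have $t(S_\sigma\cap\CO)=\Red(a_0,b_0)$. By the hypothesis, (\ref{e:d}) and Lemma \ref{l:rank-one}(i), the pair $(a_0,b_0)$ is adapted to $(Y,\Lambda)$. Theorem \ref{t:functor} gives $V\rtimes\one_{a_0,b_0}\succeq V\rtimes Y$. Proposition \ref{p:lower} and Theorem \ref{t:hecke} give $\ell(V\rtimes Y)\ge\ell(V\rtimes Y')$.

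For supercuspidal $\tau$, the condition on $\fd$ follows from Lemma \ref{l:rank-one}(ii). For the last assertion, exchange $\sigma$ and $\tau$ to see that the lengths agree, and apply Lemma \ref{l:formal}(i).
\end{proof}

Following \cite{LT}, let $\pi_+$ be the irreducible representation whose Zelevinsky multisegment consists of those segments of $\pi$ that have positive exponent. Recall that $\pi$ is a ladder representation if its segments lie on one line $\nu^\bZ\rho$ and can be ordered so that both their beginnings and their ends decrease strictly.

\begin{corollary}\label{c:ladder}
Assume that $F$ has characteristic $0$. Let $\pi$ be a ladder representation and $\tau$ any irreducible representation of a classical group separated from $\pi$. Then $\pi\rtimes\tau$ is irreducible if and only if $\pi_+\times(\tilde\pi)_+$ is irreducible.
\end{corollary}

\begin{proof}
For supercuspidal $\tau$ this is \cite[Theorem 1.2]{LT}. By Theorem \ref{t:main}, it suffices to find one supercuspidal $\sigma$ separated from $\pi$. The support of $\pi$ lies in $\nu^{x+\bZ}\rho$ with $\rho$ unitary and $x$ real. Consider the odd and the even tower of split orthogonal groups if $E=F$, or of quasi-split unitary groups if $E\ne F$. In each, let $\sigma$ be the trivial representation of the anisotropic member. If $\tilde\rho\not\cong\rho$, then $\nu^s\rho\rtimes\sigma$ is irreducible for all real $s$. If $\tilde\rho\cong\rho$, the real reducibility points are $\pm\frac12$ in one tower and are integers in the other \cite{Sh,Go}. So one of the two choices of $\sigma$ is separated from $\pi$.
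\end{proof}

In the remaining examples $F$ has characteristic $0$, the groups are symplectic, and $1$ is the trivial representation of the trivial group.

\begin{example}\label{x:trivial}
Let $\tau$ be the trivial representation of $Sp(2m,F)$, $m\ge1$. For $x\in\bZ$, the degenerate principal series $\nu^x\rtimes\tau$ is reducible exactly when $x\in\{0,\pm(m+1)\}$ (see \cite{J3}). So Theorem \ref{t:main} applies to every $\pi$ supported in $\{\nu^{\pm1},\dots,\nu^{\pm m}\}$, although these are precisely the characters in the supercuspidal support of $\tau$. If $\nu\in\supp(\pi)$, then $\pi$ is not separated from $1$, the supercuspidal representation underlying $\tau$.
\end{example}

\begin{remark}
(i) The reducibility theorem \cite[Theorem 1.1]{LT} does not extend to general $\tau$. Let $Z[i,j]$ be the Zelevinsky representation of the segment $\{\nu^i,\dots,\nu^j\}$, and put
\[
\tau_k=(Z[5,5]\times\dots\times Z[5,4+k])\rtimes1 .
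\]
By \cite[Theorem 1.2]{LT}, the $\tau_k$ are irreducible, and so is $Z[5,6]\rtimes\tau_1$. But $\nu^6\in S_{\tau_1}$.

(ii) Without a restriction such as that of Theorem \ref{t:second}, the length of $\pi\rtimes\tau$ is not even bounded in terms of $\pi$ and $\supp(\pi)\cap S_\tau$. Indeed $\ell(\nu^4\rtimes\tau_k)\ge k+1$, since $\{\nu^4\}$ is linked to each of the $k$ segments. We have not decided whether the lower bound in Theorem \ref{t:second} holds for every irreducible $\tau$.
\end{remark}

\begin{thebibliography}{KKK}

\bibitem[AP]{AP} A. Appel, T. Prze\'zdziecki, \emph{Generalized Schur--Weyl dualities for quantum affine symmetric pairs and orientifold KLR algebras}, Adv. Math. 435 (2023).

\bibitem[AK]{AK} S. Ariki, K. Koike, \emph{A Hecke algebra of $(\bZ/r\bZ)\wr\fS_n$ and construction of its irreducible representations}, Adv. Math. 106 (1994).

\bibitem[AM]{AM} H. Atobe, A. M\'inguez, \emph{The explicit Zelevinsky--Aubert duality}, Compos. Math. 159 (2023).

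\bibitem[Ch]{Ch} K. Y. Chan, \emph{On the product functor on inner forms of the general linear group over a non-Archimedean local field}, arXiv:2206.10928.

\bibitem[CHe]{CHe} D. Ciubotaru, X. He, \emph{Cocenters and representations of affine Hecke algebras}, J. Eur. Math. Soc. 19 (2017); arXiv:1409.0902.

\bibitem[CH]{CH} D. Ciubotaru, V. Heiermann, \emph{On the reducibility of induced representations for classical $p$-adic groups and related affine Hecke algebras}, Israel J. Math. 231 (2019); arXiv:1710.06223.

\bibitem[Go]{Go} D. Goldberg, \emph{Some results on reducibility for unitary groups and local Asai $L$-functions}, J. Reine Angew. Math. 448 (1994).

\bibitem[H1]{H1} V. Heiermann, \emph{Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques}, Selecta Math. 17 (2011).

\bibitem[H2]{H2} V. Heiermann, \emph{Local Langlands correspondence for classical groups and affine Hecke algebras}, Math. Z. 287 (2017).

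\bibitem[J1]{J1} C. Jantzen, \emph{On supports of induced representations for symplectic and odd-orthogonal groups}, Amer. J. Math. 119 (1997).

\bibitem[J2]{J2} C. Jantzen, \emph{Jacquet modules and irreducibility of induced representations for classical $p$-adic groups}, Manuscripta Math. 156 (2018).

\bibitem[J3]{J3} C. Jantzen, \emph{Degenerate principal series for symplectic and odd-orthogonal groups}, Mem. Amer. Math. Soc. 124 (1996).

\bibitem[KK]{KK} S.-J. Kang, M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012).

\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara, M. Kim, \emph{Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras}, Invent. Math. 211 (2018).

\bibitem[LM]{LM} E. Lapid, A. M\'inguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. 22 (2016).

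\bibitem[LT]{LT} E. Lapid, M. Tadi\'c, \emph{Some results on reducibility of parabolic induction for classical groups}, Amer. J. Math. 142 (2020); numbering as in arXiv:1703.09475.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

\bibitem[Op]{Op} E. Opdam, \emph{On the spectral decomposition of affine Hecke algebras}, J. Inst. Math. Jussieu 3 (2004).

\bibitem[OS]{OS} E. Opdam, M. Solleveld, \emph{Homological algebra for affine Hecke algebras}, Adv. Math. 220 (2009); numbering as in arXiv:0708.1372.

\bibitem[PW]{PW} L. Poulain d'Andecy, R. Walker, \emph{Affine Hecke algebras and generalisations of quiver Hecke algebras for type $B$}, arXiv:1712.05592.

\bibitem[Ro]{Ro} A. Roche, \emph{Parabolic induction and the Bernstein decomposition}, Compos. Math. 134 (2002).

\bibitem[Sh]{Sh} F. Shahidi, \emph{Twisted endoscopy and reducibility of induced representations for $p$-adic groups}, Duke Math. J. 66 (1992).

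\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, \emph{Canonical bases and affine Hecke algebras of type $B$}, Invent. Math. 183 (2011).

\end{thebibliography}

\end{document}
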